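# The Hébraud–Lequeux equation without non-degeneracy: measure data and a sharp uniqueness threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cancès, Catto and Gati proved that the Hébraud–Lequeux equation is well posed for bounded densities with a first moment and a positive initial diffusion coefficient. We prove existence for every probability measure, and uniqueness for every measure with a positive initial diffusion coefficient. We then treat the degenerate case under shear. Log-Lipschitz densities give a unique solution for every locally integrable shear rate. For data with jumps at the yield stress and a non-vanishing shear rate, uniqueness fails exactly when the initial shear rate lies in an explicit, possibly empty, interval.

## 1. Introduction

Let $\alpha>0$, $\Omega=\{|\sigma|>1\}$ and $b\in L^1_{\rm loc}([0,\infty))$. The Hébraud–Lequeux equation [5] is

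$$
\partial_tp=-b(t)\,\partial_\sigma p+\alpha\Gamma(t)\,\partial^2_\sigma p-\mathbf 1_\Omega\, p+\Gamma(t)\,\delta_0,\qquad \Gamma(t)=p_t(\Omega),\qquad p_0=\mu. \tag{HL}
$$

A *solution* is a narrowly continuous family $(p_t)_{t\ge0}$ of probability measures that satisfies (HL) in the sense of distributions. The datum is *degenerate* if $\mu(\Omega)=0$.

### Previous results

Cancès, Catto and Gati [2, Theorem 1.1] assume that $b\in L^2_{\rm loc}$, that $\mu$ has a bounded density and a finite first moment, and that $\mu(\Omega)>0$. They prove existence and uniqueness in $L^\infty_t(L^1\cap L^2)\cap L^2_tH^1$. Their solutions are solutions in the above sense.

For degenerate data they study uniqueness only when $b\equiv0$. In that case an Osgood-type integral decides between one and infinitely many solutions [2, Proposition 4.1].

Cancès, Catto, Gati and Le Bris [3] treat a multiscale extension under a stronger non-degeneracy hypothesis. Ben Alaya and Jourdain [1] associate a well-posed nonlinear martingale problem with the energy solution and prove propagation of chaos. Other work concerns stability of steady states [4] and aging [6]. I know of no earlier well-posedness theorem for measure data, or for degenerate data driven past the yield stress by a shear.

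### New results

Put $\chi(t)=\int_0^tb$, and let $\mu_t$ be $\mu$ translated by $\chi(t)$. The *clock* of a solution is $A(t)=\alpha\int_0^t\Gamma$. A function is *log-Lipschitz* if it has modulus of continuity $C\omega$, where
$$\omega(r)=r\,(1+\log^+(1/r)).$$
Each statement below has a mirror image under $(\sigma,b)\mapsto(-\sigma,-b)$.

**Theorem 1.** *For every probability measure $\mu$ and every $b\in L^1_{\rm loc}$, (HL) has a global solution. For every solution, on compact subsets of $\{t:A(t)>0\}$, $\Gamma$ has a positive lower bound and $p_t$ has a bounded density. If $\mu$ has a bounded density, every solution lies in $C([0,\infty);L^1\cap L^2)$.*

*The solution is unique in each of the following cases.*

**(a)** *$\mu(\Omega)>0$, and either $b\in L^2_{\rm loc}$ or $\mu(\{-1,1\})=0$.*

**(b)** *$\mu(\Omega)=0$, and $\mu$ has a log-Lipschitz density in a neighbourhood in $\mathbb R$ of the two points $\min\operatorname{supp}\mu$ and $\max\operatorname{supp}\mu$.*

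**(c)** *$\mu(\Omega)=0$, and the contact time $t_c=\inf\{t\ge0:\operatorname{supp}\mu_t\not\subset(-1,1)\}$ satisfies one of the following: either $t_c=\infty$; or $-1\notin\operatorname{supp}\mu_{t_c}$ and $b$ is positive and bounded on some interval $(t_c,t_c+\varepsilon)$.*

*In (a), $L^2$ cannot be replaced by $L^q$ for any $q<2$. In (b), $\omega$ cannot be replaced by $r\log^{1+\varepsilon}(1/r)$ for any $\varepsilon>0$.*

For continuous $b>0$, the remaining question concerns degenerate data whose support contains $-1$. Let $Z$ be a standard normal variable with density $\varphi$ and tail $\bar\Phi(z)=\mathbb P(Z>z)$. Put
$$
\Psi(z)=\mathbb E(Z-z)^+=\varphi(z)-z\bar\Phi(z),\qquad M_\pm(r)=\mu(\{\pm\sigma\ge1-r\}),
$$
$$
L=\Big(\bar\Phi(1)-\tfrac12\varphi(1)\Big)^{-1}-1=25.54\ldots
$$
When the edge densities $K_\pm=\lim_{r\downarrow0}M_\pm(r)/r$ exist and are finite, define
$$
h(z)=z\,\big[K_+\Psi(-z)+K_-\Psi(z)\big],\qquad z>0 .
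$$
If $K_->LK_+$, then $h$ has one local maximum $z_1$ and one local minimum $z_2>z_1$ (see §6.2). Here we set $z_2=\infty$ and $h(z_2)=0$ if $K_+=0$. Define
$$
\mathcal W=\begin{cases}[\alpha h(z_2),\ \alpha h(z_1)]&\text{if }K_->LK_+,\\ \emptyset&\text{otherwise.}\end{cases}
$$

**Theorem 2.** *Let $\mu(\Omega)=0$. Let $b$ be continuous and positive on $[0,\infty)$, and put $b_0=b(0)$.*

**(i)** *If $b_0\ge\alpha\limsup_{r\downarrow0}M_-(r)/r$, the solution is unique.*

**(ii)** *Suppose that $K_\pm$ exist and are finite. If $b_0/\alpha$ is a critical value of $h$, which happens for at most two values of $b_0$, assume also that for some $\theta\in(0,1]$*
$$M_\pm(r)=K_\pm r+O(r^{1+\theta}),\qquad b(t)=b_0+O(t^\theta)\qquad(r,t\downarrow0). \tag{H}$$
*Then the solution is unique if and only if $b_0\notin\mathcal W$. If $b_0\in\mathcal W$, there is a continuum of solutions with $\Gamma(t)>0$ for all $t>0$.*

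These theorems have the following consequences.

- For log-Lipschitz densities, the hypothesis $\mu(\Omega)>0$ of [2] can be dropped, whatever $b$ is.
- If $b$ is continuous and nowhere zero, uniqueness holds for every continuous density, for the stress-free state $\delta_0$, and for every density with $\alpha\|p_0\|_\infty\le|b(0)|$.
- For constant $b\neq0$, uniqueness is decided for every piecewise Hölder density.
- The datum $\frac12\mathbf 1_{(-1,1)}$ is the example of non-uniqueness in [2] for $b=0$. It has a unique solution for every constant $b\ne0$.
- For the datum $\mathbf 1_{(-1,0)}$ and constant $b>0$, uniqueness holds if and only if $b>c_*\alpha$, where $c_*=\max_{z>0}z\Psi(z)=0.1012\ldots$

I do not classify rough degenerate data when $b$ vanishes at the contact time. When $-1\in\operatorname{supp}\mu$ and finite edge densities do not exist, Theorem 2 gives only the sufficient condition (i).

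### Method and credit

The Gaussian comparison bounds (2.2), and the use of a scalar equation for $A$ when $b=0$, come from [2]. I also use the classical uniqueness arguments of Osgood and Nagumo, and the classical ODE device of exchanging the dependent and independent variables. The main new steps are a stability estimate that needs no ellipticity (Lemma 3) and an estimate of the memory terms with $A$ as the time variable (Proposition 5).

## 2. Clocks and existence

We write $\|\cdot\|$ for the total variation norm. Let $g_a$ be the law, or the density, of $\sqrt{2a}\,Z$. Since $\|\partial_ag_a\|=\mathbb E|Z^2-1|/(2a)\le1/a$,
$$
\|g_a-g_{a'}\|\le\min\Big(2,\Big|\log\frac a{a'}\Big|\Big)\le\frac{4|a-a'|}{\max(a,a')}.
$$

### The linear problem

A *clock* is any nondecreasing Lipschitz function $A$ with $A(0)=0$. Given a clock, let $P_{s,t}$ be convolution with $g_{A(t)-A(s)}$ followed by translation by $\chi(t)-\chi(s)$. Let
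$$J\nu=\nu(\Omega)\delta_0-\mathbf 1_\Omega\nu .$$
The Fourier transform in $\sigma$ and variation of constants show that the linear problem $\partial_tp=-b\,\partial_\sigma p+A'\partial_\sigma^2p+Jp$, $p_0=\mu$, is equivalent to
$$
p_t=f_t+r_t,\qquad f_t=P_{0,t}\mu,\qquad r_t=\int_0^tP_{s,t}Jp_s\,ds. \tag{2.1}
$$
In the same way it is equivalent to
$$p_t=e^{-t}f_t+\int_0^te^{-(t-s)}P_{s,t}(I+J)p_s\,ds .$$
The operator $I+J$ preserves positivity and mass. Iteration therefore gives a probability solution $p^A$, which is unique by Gronwall's lemma.

Put $\Gamma^A(t)=p^A_t(\Omega)$. The solutions of (HL) are exactly the $p^A$ with $A'=\alpha\Gamma^A$ a.e. In particular, a solution is determined by its clock. The two integral equations give
$$
e^{-t}f_t\le p^A_t\le f_t+\int_0^t\Gamma^A(s)\,P_{s,t}\delta_0\,ds. \tag{2.2}
$$

Let $\xi$ have law $\mu$ and be independent of $Z$. Define
$$
H_\pm(x,y)=\mathbb P\big(\pm(\xi+x+yZ)>1\big),\qquad F(t,a)=(H_++H_-)\big(\chi(t),\sqrt{2a}\big),
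$$
so that $f_t(\Omega)=F(t,A(t))$. For $a>0$, $F$ is positive and continuous, and $|\partial_aF|\le1/a$. The function $H_+$ is nondecreasing in $x$. An independent Gaussian increment has either sign with probability $1/2$, so
$$
H_\pm(x,y')\le2H_\pm(x,y)\qquad(0\le y'\le y). \tag{2.3}
$$

Suppose that $m_0:=\mu(\{|\sigma|\ge7/8\})>0$. As long as $|\chi|\le1/8$ on $[0,t]$, every clock satisfies
$$
e^{-t}F(t,A(t))\le\Gamma^A(t)\le(1+2t/m_0)\,F(t,A(t)). \tag{2.4}
$$
Indeed, let $y=\sqrt{2A(t)}$. The integral in (2.2) gives $\Omega$ a mass of at most $2t\,\bar\Phi(3/(4y))$, whereas $F(t,A(t))\ge m_0\bar\Phi(1/(4y))$.

For two clocks, put $\Delta(s,t)=\|g_{A_1(t)-A_1(s)}-g_{A_2(t)-A_2(s)}\|$. From (2.1),
$$
\|r^1_t-r^2_t\|\le2\int_0^t\big(\Delta(s,t)+\Delta(0,s)+\|r^1_s-r^2_s\|\big)\,ds. \tag{2.5}
$$
Fatou's and Gronwall's lemmas then give:
$$
\text{if }A_n\to A\text{ pointwise and }A\text{ is strictly increasing, then }\Gamma^{A_n}\to\Gamma^A\text{ pointwise.} \tag{2.6}
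$$

### Existence

The translates $\mu_t$ solve (HL) up to the time $\inf\{t:\mu_t(\Omega)>0\}$. If this time is infinite, we are done. Otherwise we restart there, and so assume that it is $0$. Since $F(t,0)=\mu_t(\Omega)$ is lower semicontinuous,
$$A_*(t):=\frac\alpha2\int_0^te^{-s}F(s,0)\,ds>0\qquad(t>0).$$
Let $\mathcal K$ be the set of clocks satisfying
$$A\ge A_*,\qquad \tfrac\alpha2e^{-t}F(t,A_*(t))\le A'(t)\le\alpha\quad\text{a.e.}$$
This set contains $t\mapsto\alpha t$, is convex, and is compact for locally uniform convergence. Its elements are strictly increasing.

By (2.2) and (2.3), the map $A\mapsto\alpha\int_0^\cdot\Gamma^A$ sends $\mathcal K$ into itself. It is continuous by (2.6). The Schauder–Tychonoff theorem gives a fixed point, and hence a solution.

### Regularity

For any solution, $\Gamma(t)\ge e^{-t}F(t,A(t))$, which gives the lower bound on $\Gamma$. The integral in (2.2) has density at most
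$$\frac1\alpha\int_0^{A(t)}\frac{da}{\sqrt{4\pi a}}=\frac1\alpha\sqrt{A(t)/\pi}.$$
Also $f_t\le(4\pi A(t))^{-1/2}$, and $f_t\le\|p_0\|_\infty$ if $\mu$ has a bounded density $p_0$.

For $\Gamma(s)\,ds$-almost every $s<t$ we have $A(s)<A(t)$. For such $s$, $P_{s,t'}\to P_{s,t}$ in operator norm as $t'\to t$. Since $\|Jp_s\|=2\Gamma(s)$, dominated convergence shows that $r_t$ is continuous in total variation. If $\mu$ has a bounded density, $p$ is therefore continuous in $L^1$, and hence in $L^2$.

## 3. Uniqueness in cases (a) and (b)

Let $p^1,p^2$ be two solutions with the same datum. For a finite signed measure $\nu$, put $N(\nu)=\sup_I|\nu(I)|$, the supremum being over all intervals. Then
$$
N(P_{s,t}\nu)\le N(\nu)\le\|\nu\|,\qquad N(J\nu)\le2N(\mathbf 1_\Omega\nu)\le4N(\nu).
$$
Set
$$d(t)=\max_{[0,t]}|A_1-A_2|,\qquad \mathcal E(t)=N\big(\mathbf 1_\Omega(f^1_t-f^2_t)\big).$$

**Lemma 3.** *If $\mathcal E(t)\le C\omega(d(t))$ on $[0,t_1]$, then $p^1=p^2$ on $[0,t_1]$.*

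*Proof.* The key point is that $\|Jp^1_s\|\,ds=\frac2\alpha\,dA_1(s)$. Hence
$$
\int_0^t\big\|(P^1_{s,t}-P^2_{s,t})Jp^1_s\big\|\,ds\le\frac2\alpha\int_0^{A_1(t)}\min\Big(2,\frac{8d(t)}a\Big)da\le C\omega(d(t)).
$$
By (2.1),
$$
N(r^1_t-r^2_t)\le C\omega(d(t))+\int_0^t\big(2\mathcal E(s)+4N(r^1_s-r^2_s)\big)\,ds .
$$
As $\omega\circ d$ is nondecreasing, Gronwall's lemma gives $N(r^1_t-r^2_t)\le C\omega(d(t))$. Thus
$$|\Gamma_1-\Gamma_2|\le\mathcal E+2N(r^1-r^2)\le C\omega(d),$$
and so $d(t)\le C\int_0^t\omega(d(s))\,ds$. Since $\int_{0+}dr/\omega(r)=\infty$, Osgood's lemma gives $d=0$. ∎

### Reduction to short times

Suppose that $p^1\ne p^2$, and let $t_0=\max\{t:d(t)=0\}$ be the *branching time*. If $A_1(t_0)>0$, then $\mathcal E(t)\le d(t)/A_1(t_0)$ for all $t$, which contradicts Lemma 3. Hence
$$
A_1=A_2=0\quad\text{and}\quad p^1_t=p^2_t=\mu_t\qquad\text{on }[0,t_0]. \tag{3.1}
$$
In particular, if all solutions have $A>0$ on $(0,\infty)$, it suffices to prove that any two agree for small times.

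### Case (a)

By (2.2), (2.3) and lower semicontinuity of $\mu_t(\Omega)$, we have $\Gamma_i\ge c>0$ near $t=0$. Let $\ell(t)=\sup_{[0,t]}|\Gamma_1-\Gamma_2|$. Then $\Delta(s,t)\le\ell(t)/c$, so (2.5) gives $\|r^1_t-r^2_t\|\le Ct\,\ell(t)$. Therefore
$$
|\Gamma_1(t)-\Gamma_2(t)|\le C\,\ell(t)\Big(t+\sup_{\alpha ct\le a\le\alpha t}|a\,\partial_aF(t,a)|\Big).
$$
Moreover,
$$
a\,\partial_aF=\frac12\sum_\pm\int X_\pm\,\varphi(X_\pm)\,\mu(d\sigma),\qquad X_\pm=\frac{1\mp(\sigma+\chi(t))}{\sqrt{2a}} .
$$
Let $t\to0$ with $\alpha ct\le a\le\alpha t$. If $\sigma\ne\pm1$, then $|X_\pm|\to\infty$. If $\sigma=\pm1$ and $b\in L^2_{\rm loc}$, then $X_\pm\to0$, because $\chi(t)=o(\sqrt t)$.

By dominated convergence, the supremum above tends to $0$. So $\ell(t)\le\frac12\ell(t)$ for small $t$, which proves (a).

### Case (b)

Suppose that there is a branching time $t_0$. Then $\mu_{t_0}(\Omega)=0$: this is the hypothesis if $t_0=0$, and follows from (3.1) and lower semicontinuity otherwise. So we may restart and assume $t_0=0$.

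Using a smooth cutoff, write $\mu=\rho\,d\sigma+\nu$. Here $\rho$ is log-Lipschitz with compact support, and $\nu$ has compact support in $(-1,1)$. Since $\int g_a'=0$,
$$\|g_a'*\rho\|_\infty\le C\int|g_a'(x)|\,\omega(|x|)\,dx\le C\big(1+\log^+(1/a)\big).$$
Integrating $\partial_ag_a=g_a''$ over an interval, we get for $a'<a$
$$
N\big((g_a-g_{a'})*\rho\big)\le2\int_{a'}^a\|g_s'*\rho\|_\infty\,ds\le C\omega(a-a').
$$

For small $t$, the translate of $\operatorname{supp}\nu$ stays at distance at least some $\kappa>0$ from $\Omega$. Also $\sup_{a>0}\int_{|x|\ge\kappa}|\partial_ag_a|\,dx<\infty$. So $\nu$ contributes at most $Cd(t)$ to $\mathcal E(t)$.

Lemma 3 now contradicts the definition of $t_0$. This proves (b). The same argument with $\rho=0$ shows that, for any datum,
$$
\text{a branching time satisfies }\operatorname{supp}\mu_{t_0}\not\subset(-1,1). \tag{3.2}
$$

## 4. A criterion for non-uniqueness

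**Lemma 4.** *Suppose that $m_0>0$. Let $0<A_-<A_+$ be $C^1$ functions of small $t>0$, with $A_+(0+)=0$. Suppose that for some $c>0$ and $\beta\in[0,1)$,*
$$
A_-'\ge(1+ct^\beta)\,\alpha F(t,A_-),\qquad A_+'\le(1-ct^\beta)\,\alpha F(t,A_+).
$$
*Then (HL) has a continuum of solutions with $\Gamma>0$ on $(0,\infty)$.*

*Proof.* For a strictly increasing clock $A$, put $k_A(t)=\Gamma^A(t)/F(t,A(t))$. By (2.4) there is $t_1>0$, independent of $A$, such that
$$|k_A(t)-1|\le\tfrac12\min(1,ct^\beta)\qquad\text{on }(0,t_1].$$
We take $t_1$ small enough that the hypotheses hold on $(0,t_1]$. Fix $a_1\in(A_-(t_1),A_+(t_1))$ and solve, backwards in time,
$$
\tilde A'=\alpha\,k_A(t)\,F(t,\tilde A),\qquad\tilde A(t_1)=a_1 .
$$

Near a time at which $\tilde A=A_+$, the difference $\tilde A-A_+$ is strictly increasing. Near a time at which $\tilde A=A_-$, the difference $\tilde A-A_-$ is strictly decreasing. Either fact is incompatible with that time being the first contact going backwards from $t_1$. So $A_-<\tilde A<A_+$ on $(0,t_1]$.

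By (2.3), $\tilde A$ therefore belongs to
$$
\mathcal K'=\big\{\text{clocks on }[0,t_1]:\ A_-\le A\le A_+,\ \ \tfrac\alpha4F(t,A_-(t))\le A'\le2\alpha\big\}.
$$
This set is nonempty, convex and compact, and its elements are strictly increasing.

If $A_n\to A$ in $\mathcal K'$, then $k_{A_n}\to k_A$ pointwise and boundedly, by (2.6). Since $F$ is locally Lipschitz in $a>0$, $\tilde A_n\to\tilde A$ pointwise, and hence uniformly. Schauder's theorem gives a fixed point. It satisfies $A'=\alpha\Gamma^A$ and $A(t_1)=a_1$.

Continue this solution beyond $t_1$ by the existence result. Different values of $a_1$ give different solutions. ∎

**Sharpness of (a).** Take $\mu=0.005\,\delta_2+0.995\,\delta_{-1}$ and $\chi(t)=0.3\sqrt{2\alpha t}$. Then $\mu(\Omega)>0$, and $b\in L^q_{\rm loc}$ for all $q<2$. For $\lambda>0$,
$$F(t,\alpha\lambda t)\to0.005+0.995\,\bar\Phi(0.3/\sqrt\lambda)\qquad(t\to0).$$
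The limit is below $0.007$ for $\lambda=0.01$ and above $0.16$ for $\lambda=0.09$. Lemma 4 applies with $A_-=0.01\,\alpha t$ and $A_+=0.09\,\alpha t$.

**Sharpness of (b).** This is an instance of the mechanism of [2, Proposition 4.1]. Take $b=0$ and a density supported in $[-1,1]$. Let it be Lipschitz away from $1$ and equal to $r\log^{1+\varepsilon}(1/r)$ for small $r=1-\sigma>0$.

Then $F(0,a)\ge ca\log^{1+\varepsilon}(1/a)$ for small $a$, so $\int_{0+}da/F(0,a)<\infty$. Hence the equation $A_*'=\frac\alpha2e^{-t}F(0,A_*)$, $A_*(0)=0$, has a solution that is positive for $t>0$. The existence proof, run with this $A_*$, gives a solution other than the stationary one.

## 5. The clock as time variable

Throughout this section we assume
$$
\mu(\Omega)=0,\qquad1\in\operatorname{supp}\mu,\qquad0<b\le C\ \text{ near }t=0. \tag{S}
$$
For $x\ge0$ and $\kappa>0$ we have $H_+(x,y)\ge M_+(\kappa/2)\,\bar\Phi(\kappa/(2y))$. Hence, for each $\kappa>0$ and uniformly in $x\ge0$,
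$$
\bar\Phi(\kappa/y)+y^{-1}\varphi(\kappa/y)=o\big(H_+(x,y)\big)\qquad(y\to0). \tag{5.1}
$$

Under (S), $F(t,0)>0$ for small $t>0$. So every solution has $\Gamma>0$ on $(0,\infty)$, and its clock has an absolutely continuous inverse.

For two solutions, define the following functions of small $a>0$:
$$
\tau_i=A_i^{-1},\qquad x_i=\chi\circ\tau_i,\qquad\gamma_i=\Gamma_i\circ\tau_i,
$$
$$
\delta=\tau_1-\tau_2,\qquad T=\max(\tau_1,\tau_2),\qquad n_\pm=\big|H_\pm(x_1,\sqrt{2a})-H_\pm(x_2,\sqrt{2a})\big| .
$$
Then $\tau_i'=1/(\alpha\gamma_i)$ a.e. Let $\hat\gamma(a)=\gamma_i(a)$, where $i$ is an index for which $\tau_i(a)$ is smallest.

**Proposition 5.** *Assume (S), and suppose that both solutions satisfy*
$$
\Gamma_i(t)\le C\,H_+\big(\chi(t),\sqrt{2A_i(t)}\big)\quad\text{for small }t. \tag{5.2}
$$
*The two solutions coincide if one of the following conditions holds for all small $a$.*

**(C1)** *For some $\varepsilon\in(0,1)$,*
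$$n_-\le(1-\varepsilon)\big(n_++\hat\gamma|\delta|/T\big).$$

**(C2)** *We have $\delta/T\to0$ as $a\to0$ and $n_\pm\le C\hat\gamma|\delta|/T$, and for some $\theta\in(0,1]$,*
$$n_-\le n_++(1+CT^\theta)\,\hat\gamma|\delta|/T .$$

*Proof.* Put $\gamma_*=\min(\gamma_1,\gamma_2)$ and
$$
v=\frac{n_+}{\alpha\gamma_1\gamma_2},\qquad w=\frac{n_-}{\alpha\gamma_1\gamma_2},\qquad R(a)=\int_0^a\big(|\delta'|+v+w\big).
$$
By (2.2), $n_\pm\le C\max_i\gamma_i$. So $v+w\le C(\tau_1'+\tau_2')$, and $R$ is finite. Clearly $|\delta|\le R$. Almost everywhere,
$$
\tau_*':=\min(\tau_1',\tau_2')=\frac{\gamma_*}{\alpha\gamma_1\gamma_2}\le T',\qquad\frac{\hat\gamma\,|\delta|}{\alpha\gamma_1\gamma_2}=T'|\delta| .
$$
By (5.2), (2.3), (2.2) and the monotonicity of $\chi$,
$$
\gamma_*(s)\le C\gamma_*(a)\qquad(s\le a). \tag{5.3}
$$

*Step 1: an equation for $\delta$.* We claim that, almost everywhere,
$$
\delta'=\operatorname{sgn}(\delta)\,(w-v)+O\big(T(v+w)+T'R\big). \tag{5.4}
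$$

Let $q^i_a$ be the density of $p^i_{\tau_i(a)}$ translated by $-x_i(a)$, and let $V^i_a=\mathbf 1_\Omega(\cdot+x_i(a))$. Then $\gamma_i=\int V^iq^i$, and (2.1) becomes
$$
q^i_a=g_a*\mu-\int_0^ag_{a-s}*(V^i_sq^i_s)\,\tau_i'(s)\,ds+\frac1\alpha\int_0^ag_{a-s}(\cdot+x_i(s))\,ds. \tag{5.5}
$$
Take $a$ so small that $0\le x_i\le1/8$. Then $V^i$ vanishes outside $U=\{|\sigma|\ge7/8\}$.

For $0<s\le a$ and $a$ small,
$$
\sup_{|\sigma|\ge3/4}g_s+\int_{|\sigma|\ge3/4}|g_s'|=3g_s(3/4)\le3g_a(3/4)\le C\gamma_*(a),
$$
by (5.1) and (2.2). So on $U$ the last term of (5.5) is at most $C\gamma_*(a)$. Since $|x_1-x_2|\le C|\delta|$, its values for $i=1,2$ differ by at most $C\gamma_*(a)R(a)$ in $L^1(U)$.

Next,
$$V^1-V^2=\operatorname{sgn}(\delta)\,(\mathbf 1_{S_+}-\mathbf 1_{S_-}),$$
where $S_\pm\subset U$ is the interval between $\pm1-x_1$ and $\pm1-x_2$. These intervals have length at most $C|\delta|$, and $\int_{S_\pm}g_a*\mu=n_\pm$. So (2.2) gives
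$$
\int_{S_\pm}q^1=(1+O(T))\,n_\pm+O(\gamma_*|\delta|). \tag{5.6}
$$

Let $m(a)=\|q^1_a-q^2_a\|_{L^1(U)}$. The index with the larger $\tau_i'$ has $\gamma_i=\gamma_*$. Therefore
$$
\begin{aligned}
\|\tau_1'V^1q^1-\tau_2'V^2q^2\|&\le\gamma_*|\delta'|+\tau_*'\,\|V^1q^1-V^2q^2\|\\
&\le\gamma_*|\delta'|+\tau_*'\Big(\int_{S_+\cup S_-}q^1+m\Big)\\
&\le C\gamma_*\big(|\delta'|+v+w+T'|\delta|\big)+T'm .
\end{aligned}
$$
Subtracting the two equations (5.5) and using (5.3), we obtain
$$\sup_{(0,a]}m\le C\gamma_*(a)R(a)+T(a)\sup_{(0,a]}m .$$
Since $m\le2$, it follows that $m\le C\gamma_*R$ for small $a$. Together with (5.6), this yields
$$
\begin{aligned}
\gamma_1-\gamma_2&=\int(V^1-V^2)\,q^1+\int V^2(q^1-q^2)\\
&=\operatorname{sgn}(\delta)(n_+-n_-)+O\big(T(n_++n_-)+\gamma_*R\big).
\end{aligned}
$$
As $\delta'=-(\gamma_1-\gamma_2)/(\alpha\gamma_1\gamma_2)$, this proves (5.4).

*Step 2: case (C1).* Here $w\le(1-\varepsilon)(v+|\delta|T'/T)$. Put $\beta=1-\varepsilon/2$. For small $a$, (5.4) gives
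$$
|\delta|'+\frac\varepsilon2v\le\beta\,|\delta|\,\frac{T'}T+CT'R. \tag{5.7}
$$
Thus $(|\delta|T^{-\beta})'\le CT^{-\beta}T'R$. Also $|\delta|T^{-\beta}\le T^{1-\beta}\to0$ as $a\to0$. Since $R$ is nondecreasing, integration gives $|\delta|\le CTR$.

The right side of (5.7) is therefore at most $CT'R$, so $\int_0^av\le CTR$. The bound on $w$ then gives $\int_0^aw\le CTR$, and (5.4) gives $\int_0^a|\delta'|\le CTR$. Hence $R\le CTR$, and $R=0$ for small $a$.

*Step 3: case (C2).* Let $\zeta(a)=\sup_{(0,a]}|\delta|/T$. Then $v+w\le C\zeta T'$. By (5.4), $R\le CT(\zeta+R)$, so $R\le CT\zeta$ for small $a$. Using (5.4) again, with the last inequality in (C2),
$$|\delta|'\le|\delta|\,T'/T+CT^\theta T'\zeta .$$
That is, $(|\delta|/T)'\le CT^{\theta-1}T'\zeta$. Since $\delta/T\to0$, we get $\zeta\le CT^\theta\zeta$. So $\zeta=0$ for small $a$.

In both cases the clocks agree for small times, and hence for all times by (3.1). ∎

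### Proof of Theorem 1(c)

By (3.2), there is no branching before $t_c$, so every solution equals $\mu_t$ up to $t_c$. If $t_c<\infty$, restart at $t_c$. Then (S) holds, and $\kappa=\operatorname{dist}(-1,\operatorname{supp}\mu)>0$. For $x\ge0$,
$$H_-(x,y)\le\bar\Phi(\kappa/y),\qquad|\partial_xH_-(x,y)|\le y^{-1}\varphi(\kappa/y).$$
By (5.1) and (2.4), condition (5.2) holds and $n_-=o(\hat\gamma|\delta|)$. So (C1) holds. This completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 2

If $-1\notin\operatorname{supp}\mu$, then $K_-=0$ and Theorem 1(c) gives uniqueness, as claimed. We therefore assume that $-1\in\operatorname{supp}\mu$. In particular, (2.4) applies.

The functions $M_\pm$ vanish on $(-\infty,0)$. For $y>0$,
$$
H_\pm(x,y)=\mathbb E\,M_\pm(yZ\pm x),\qquad|\partial_xH_\pm(x,y)|=y^{-1}\,\mathbb E\big[Z\,M_\pm(yZ\pm x)\big]. \tag{6.1}
$$
The second formula follows by differentiating the Gaussian density. Along a solution we write $y(t)=\sqrt{2A(t)}$ and $H_+[t]=H_+(\chi(t),y(t))$.

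### 6.1. Proof of (i)

For $z_0\ge0$, put
$$
\Theta_1(z_0)=2\sup_{z\ge z_0}z\Psi(z),\qquad\Theta_2(z_0)=4\sup_{z\ge z_0}z^2\bar\Phi(z).
$$

**Lemma 6.** *Let $K>\limsup_{r\downarrow0}M_-(r)/r$, and put $\eta_j=\alpha K\Theta_j(z_0)/b_0$. Suppose that $\eta_1+\eta_2<1$, and that every solution satisfies $\chi(t)\ge z_0\,y(t)$ for small $t$. Then the solution is unique.*

*Proof.* Choose $\kappa>0$ such that $M_-(r)\le Kr^++\mathbf 1_{r\ge\kappa}$. By (6.1), for $x\ge0$,
$$
H_-\le Ky\,\Psi(x/y)+\bar\Phi(\kappa/y),\qquad|\partial_xH_-|\le K\bar\Phi(x/y)+y^{-1}\varphi(\kappa/y). \tag{6.2}
$$
Along a solution, $\chi(t)\sim b_0t$ and $y^2=2A$. So wherever $y>0$,
$$
\alpha Ky\,\Psi(\chi/y)\le(\eta_1+o(1))\,A/t\qquad(t\to0). \tag{6.3}
$$

*Case $1\notin\operatorname{supp}\mu$.* For small $t$, both $H_+[t]$ and $\bar\Phi(\kappa/y)$ are $O(A)$. By (2.4), (6.2) and (6.3), $A'\le\eta A/t$ for some $\eta<1$. So $At^{-\eta}$ is nonincreasing. It tends to $0$ as $t\to0$, since $A\le\alpha t$.

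Hence $A=0$ near $0$. Any two solutions thus equal $\mu_t$ up to some small positive time, at which $\operatorname{supp}\mu_t\subset(-1,1)$. Theorem 1(c) applies from that time on.

*Case $1\in\operatorname{supp}\mu$.* Now (S) holds. By (2.4), (5.1), (6.2) and (6.3),
$$
\alpha\Gamma(t)\le(1+o(1))\,\alpha H_+[t]+(\eta_1+o(1))\,A(t)/t. \tag{6.4}
$$
We have $H_+[s]\le2H_+[t]$ for $s\le t$. So for each $\eta\in(\eta_1,1)$,
$$
A(t)\le(1+o(1))\,\alpha\int_0^t(t/s)^\eta H_+[s]\,ds\le\frac{2+o(1)}{1-\eta}\,\alpha t\,H_+[t].
$$
Inserting this in (6.4) proves (5.2). Since $\Gamma\ge e^{-t}H_+[t]$ and $\eta$ is arbitrary, it also gives
$$
\hat\gamma(a)\ge(1-\eta_1-o(1))\,\frac{a}{2\alpha\min(\tau_1,\tau_2)} .
$$

For $x$ between $x_1$ and $x_2$ we have $x/\sqrt{2a}\ge z_0$, and hence
$$K\bar\Phi\big(x/\sqrt{2a}\big)\le\frac{\eta_2b_0\,a}{2\alpha x^2}.$$
Integrate the second bound of (6.2) over this interval. Using $|x_1-x_2|=(b_0+o(1))|\delta|$, $x_i\sim b_0\tau_i$ and (5.1), we find
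$$
n_-\le(\eta_2+o(1))\,\frac{a\,|\delta|}{2\alpha\,\tau_1\tau_2}+o(\hat\gamma|\delta|)\le\Big(\frac{\eta_2}{1-\eta_1}+o(1)\Big)\frac{\hat\gamma|\delta|}T .
$$
Since $\eta_2<1-\eta_1$, condition (C1) holds. ∎

The inequality $z(Z-z)^+\le(Z^+)^2/4$ gives $z\Psi(z)\le1/8$. Also $\max_{z\ge0}z^2\bar\Phi(z)=0.1657\ldots<0.17$. Therefore
$$\Theta_1(0)+\Theta_2(0)<0.93 .$$
Lemma 6, with $z_0=0$ and $K=1.05\,b_0/\alpha$, proves (i).

### 6.2. The function $h$

We have $\Psi'=-\bar\Phi$ and $\Psi(-z)=z+\Psi(z)$. These give two formulas for $h'$:
$$
\frac{h'(z)}z=\frac{h(z)}{z^2}+K_+\bar\Phi(-z)-K_-\bar\Phi(z)=2\big[K_+-(K_++K_-)\Lambda(z)\big], \tag{6.5}
$$
where $\Lambda(z)=\bar\Phi(z)-\varphi(z)/(2z)$. Since
$$\Lambda'(z)=\frac{\varphi(z)(1-z^2)}{2z^2},$$
$\Lambda$ increases from $-\infty$ to $\Lambda(1)=1/(1+L)$ and then decreases to $0$. We have $h(0+)=0$, and $h(\infty)=\infty$ if $K_+>0$. There are thus four cases.

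- If $K_+>0$ and $K_-\le LK_+$, then $h$ is strictly increasing. Its derivative vanishes only if $K_-=LK_+$ and $z=1$.
- If $K_->LK_+>0$, then $h$ increases, decreases and increases again, with critical points $z_1<1<z_2$.
- If $K_->K_+=0$, then $h$ increases up to its only critical point $z_1$ and then decreases to $0$.
- If $K_+=K_-=0$, then $h=0$.

### 6.3. Small-time asymptotics

Under the hypotheses of (ii), $M_\pm(r)\le Cr^+$. By (6.1) and dominated convergence, as $y\to0$,
$$
H_\pm(zy,y)=y\big(K_\pm\Psi(\mp z)+o(1)\big),\qquad|\partial_xH_\pm|(zy,y)=K_\pm\bar\Phi(\mp z)+o(1), \tag{6.6}
$$
locally uniformly in $z>0$. Define
$$Q(u)=u\Big(\frac\alpha{b_0}\,h(b_0/u)-1\Big).$$
Then, locally uniformly in $u>0$,
$$
\alpha F(t,u^2t^2/2)=ut\,\big(u+Q(u)+o(1)\big)\qquad(t\to0). \tag{6.7}
$$

For a solution, put $u(t)=y(t)/t$. Then $A'=ut\,(u+tu')$ where $u>0$. By (2.4) and (6.7),
$$
tu'=Q(u)+o(1)\quad\text{a.e.}, \tag{6.8}
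$$
uniformly while $u$ lies in a compact subset of $(0,\infty)$. Under (H), the $o(1)$ terms are $O(y^\theta)$ in (6.6) and $O(t^\theta)$ in (6.7) and (6.8).

### 6.4. Non-uniqueness for $b_0\in\mathcal W$

Define functions $u_\pm(t)$ as follows.

- If $b_0<\alpha h(z_1)$, let $u_+=b_0/z_1$. If $b_0=\alpha h(z_1)$, let $u_+=b_0/z_1-t^{\theta/2}$.
- If $b_0>\alpha h(z_2)$, let $u_-=b_0/z'$, where $z'\in(z_1,z_2)$ satisfies $\alpha h(z')<b_0$. If $b_0=\alpha h(z_2)$, let $u_-=b_0/z_2+t^{\theta/2}$.

Then $0<u_-<u_+$ for small $t$. For $A_\pm=u_\pm^2t^2/2$, (6.7) gives
$$
\frac{\alpha F(t,A_\pm)}{A_\pm'}-1=\frac{Q(u_\pm)-tu_\pm'+o(1)}{u_\pm+tu_\pm'} .
$$

When $u_\pm$ is constant, $\pm Q(u_\pm)>0$. In the two endpoint cases, (H) holds and $Q$ has a double zero at $u_\pm(0)$. The numerator is then $\pm\frac\theta2t^{\theta/2}+O(t^\theta)$.

In every case Lemma 4 applies with $\beta=1/2$ and gives a continuum of solutions.

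### 6.5. Uniqueness for $b_0\notin\mathcal W$

If $K_+>0$, then by §6.2 the equation $\alpha h(z)=b_0$ has exactly one root $z_*$, and we put $u_*=b_0/z_*$. If $K_+=0$, then $\alpha h<b_0$ everywhere, and we put $u_*=0$. In both cases,
$$Q>0\ \text{ on }(0,u_*),\qquad Q<0\ \text{ on }(u_*,\infty).$$

**Claim.** *Every solution satisfies $u(t)\to u_*$ as $t\to0$.*

By (6.1) and (2.4), $\Gamma\le C(t+y)$. Thus $y^2\le Ct(t+y)$, and $u$ is bounded near $0$. If $K_+>0$, then $\Gamma\ge\frac12e^{-t}F(t,0)\ge ct$, so $u$ also has a positive lower bound.

Fix $\varepsilon>0$. By (6.8), there are $t_\varepsilon,c>0$ such that $tu'\le-c$ a.e. on the set where $t<t_\varepsilon$ and $u>u_*+\varepsilon$. Suppose that $u(t_1)>u_*+\varepsilon$ for some $t_1<t_\varepsilon$. Then
$$u(t)\ge u(t_1)+c\log(t_1/t)\qquad\text{for all }t<t_1,$$
which contradicts boundedness. When $K_+>0$, the inequality $u(t_1)<u_*-\varepsilon$ for small $t_1$ contradicts the lower bound in the same way. This proves the claim.

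**The case $K_+=0$.** By the claim, $y/\chi\to0$ for every solution. Since $\Theta_j(z_0)\to0$ as $z_0\to\infty$, Lemma 6 applies with $K=K_-+1$ and $z_0$ large.

**The case $K_+>0$.** Now (S) holds. Consider two solutions. By the claim, as $a\to0$,
$$x_i/\sqrt{2a}\to z_*,\qquad\sqrt{2a}/\tau_i\to u_* .$$
In particular $\delta/T\to0$. By (6.6) and (2.4), condition (5.2) holds, and
$$
n_\pm=b_0|\delta|\,\big(K_\pm\bar\Phi(\mp z_*)+o(1)\big),\qquad\frac{\hat\gamma}T=b_0\,\frac{h(z_*)}{z_*^2}+o(1). \tag{6.9}
$$
By (6.5),
$$
n_++\frac{\hat\gamma|\delta|}T-n_-=b_0|\delta|\Big(\frac{h'(z_*)}{z_*}+o(1)\Big). \tag{6.10}
$$
If $h'(z_*)>0$, then (6.9) and (6.10) give (C1), and the solutions coincide.

Otherwise $h'(z_*)=0$, so (H) holds by assumption. Since $(u-u_*)Q(u)\le0$, equation (6.8) gives $|u-u_*|'\le Ct^{\theta-1}$. With the claim, this yields $|u-u_*|\le Ct^\theta$.

All the $o(1)$ terms in (6.9) and (6.10) are therefore $O(T^\theta)$. So (C2) holds, and the solutions again coincide. This completes the proof of Theorem 2. ∎
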